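\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ba}{{\bf a}}
\newcommand{\bb}{{\bf b}}
\newcommand{\E}{\mathbb E}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A forest formula for orthogonal group integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for all the integrals $\int_{O_n}\prod u_{ij}^{a_{ij}}\,du$, with no restriction on the number of rows or on the parity of the exponents. The dimension $n$ enters only through positive sums over plane forests. We deduce a cancellation-free formula for the orthogonal and unitary Weingarten functions, their logarithmic asymptotics in any degree $o(n)$, and the two $2\times2$ formulae conjectured by Banica, Collins and Schlenker. We also extend the transmutation principle to any number of rows, and answer a vanishing question of Banica.
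\end{abstract}

\maketitle

\section*{Introduction}

The joint moments of the entries of a random orthogonal matrix appear throughout random matrix theory and multivariate statistics. They are indexed by the matrices $\ba\in M_{p\times q}(\mathbb N)$, with $p,q\leq n$:
$$I(\ba)=\int_{O_n}\prod_{i=1}^p\prod_{j=1}^qu_{ij}^{a_{ij}}\,du$$

Banica, Collins and Schlenker \cite{bcs} expressed $I(\ba)$ as a sum of products of factorials when $\ba$ has two rows and even entries, and raised the problem of handling more rows. Banica and Schlenker \cite{bsc} treated the odd entries, and the diagonal $3\times3$ matrices. Other two-row formulae are in \cite{gor}, \cite{ull}.

For arbitrary $p$ there are two established methods. One is the Weingarten formula \cite{csn}, whose coefficients are signed sums of zonal spherical functions \cite{cm1}. The other is Gorin's recursion on $p$, which produces nested alternating sums \cite{gor}. The work closest to ours is older: James \cite{ja1}, \cite{ja2} expanded the generating series of the numbers $I(\ba)$ in elementary symmetric functions, obtained differential equations for it, and found the coefficients in rank at most $3$. Related series occur in Ibukiyama's work \cite{ibu}.

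Here we find these coefficients in every rank. A {\em forest of type} $\lambda=(\lambda_1,\ldots,\lambda_l)$ is a sequence of rooted plane trees having $\lambda_1,\ldots,\lambda_l$ vertices. Let $h_j$ be its number of vertices in generation $j$, the roots forming generation $1$. With $[z]_m=z(z+2)\ldots(z+2m-2)$, we set:
$$F(\lambda)=\sum_{\text{forests of type }\lambda}\ \prod_{j\geq1}\frac{1}{[n-j+1]_{h_j+h_{j+1}}}$$

We write $\det(1+yT)=\sum e_k(T)y^k$, and $\ba!=\prod a_{ij}!$, $X^\ba=\prod X_{ij}^{a_{ij}}$.

\medskip

\noindent {\bf Theorem A.} {\em For any $p,q\leq n$ we have:
$$\sum_{\ba\in M_{p\times q}(\mathbb N)}I(\ba)\frac{X^\ba}{\ba!}=\sum_{m_1,\ldots,m_p\geq0}F(1^{m_1}\ldots p^{m_p})\prod_{k=1}^p\frac{e_k(XX^t)^{m_k}}{2^{m_k}m_k!}$$}

\medskip

Reading off one coefficient gives each $I(\ba)$ as an explicit finite sum of products of factorials (Theorem 3.3). For any number of coordinates in generic position, all the terms are positive.

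The positivity of $F$ is most useful for the Weingarten function $W(\mu)$, where $\mu=(\mu_1,\ldots,\mu_l)$ is a partition of $k$. Let $d=k-l$, and let $C_r$ be the Catalan numbers.

\medskip

\noindent {\bf Theorem B.} {\em For any $n\geq k$ we have
$$W(\mu)=(-1)^d\sum_\pi2^{l-|\pi|}F(\mu_\pi)$$
where $\pi$ runs over the set partitions of $\{1,\ldots,l\}$, and $\mu_\pi$ is obtained by adding up the parts of $\mu$ in each class of $\pi$. Moreover:
$$-\frac{16d^2}{n}\leq\log\frac{n^{k+d}|W(\mu)|}{\prod C_{\mu_i-1}}\leq\frac{40d^2}{n-k+1}+\frac{4k^2}{(n-k+1)^2}$$}

\medskip

We prove the unitary versions of both theorems at the same time. For $k=o(n)$ the above logarithm is therefore $o(d+1)$, for both $O_n$ and $U_n$. Nissim \cite{nis} obtained such a logarithmic estimate for $U_n$ when $k=o(n^{4/5})$, and left the range $k=o(n)$ as a problem.

In the $2\times2$ case, Theorem A leads to a single formula containing both Conjectures 7.4 and 7.5 of \cite{bcs}.

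\medskip

\noindent {\bf Theorem C.} {\em If $a,b,c,d$ have the same parity and sum $2k$, then
$$I\begin{pmatrix}a&c\\ b&d\end{pmatrix}=(-1)^a\frac{[n-1]_{(a+d)/2}[n-1]_{(b+c)/2}}{[n]_k}\sum_{r\geq0}N_r\kappa_r(a)\kappa_r(b)\kappa_r(c)\kappa_r(d)$$
where $N_r$ is the dimension of the space of degree $r$ spherical harmonics on $S^{n-2}$, and $\kappa_r(a)=a!/(2^tt![n-1]_{r+t})$ if $a=r+2t$ with $t\in\mathbb N$, and $\kappa_r(a)=0$ otherwise.}

\medskip

Finally, $I(\ba)$ is zero unless $\ba$ is {\em admissible}, meaning that its row and column sums are even. Whether the converse holds was asked in \cite{ban}, \cite{bsc}.

\medskip

\noindent {\bf Theorem D.} {\em There is an admissible $\ba\in M_n(\mathbb N)$ whose integral over $O_n$ is zero if and only if $n\geq3$.}

\medskip

Sections 1-2 prepare the proof of Theorem A, which is given in section 3. Theorems B and C are proved in sections 4 and 5. Section 6 extends the transmutation principle of \cite{bcs} to $p$ rows, section 7 contains the proof of Theorem D, and section 8 lists some remaining questions.

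\section{Group integrals}

In sections 1-4 we treat $O_n$ and $U_n$ together. We set $\alpha=2$ for $O_n$ and $\alpha=1$ for $U_n$, and $[z]_m=z(z+\alpha)\ldots(z+(m-1)\alpha)$. The numbers $F(\lambda)$ are defined as above, with this bracket. The symbol $I(\ba)$ always refers to $O_n$.

Fix $p\leq n$. Let $X,Y$ be $p\times n$ matrices of variables, which are independent for $U_n$, and equal for $O_n$. Let $T=XY^t$ and $e_k=e_k(T)$.

\begin{definition}
The generating series of the group is
$$G=\int_{O_n}\exp\Big(\sum X_{ij}u_{ij}\Big)du\quad\text{or}\quad G=\int_{U_n}\exp\Big(\sum X_{ij}u_{ij}+Y_{ij}\bar u_{ij}\Big)du$$
and $\Delta$ is the $p\times p$ matrix of operators $\Delta_{il}=\sum_{r=1}^n\partial^2/\partial Y_{ir}\partial X_{lr}$.
\end{definition}

A series is called invariant if it is fixed by $(X,Y)\to(Xv,Y\bar v)$, for all $v$ in the group. Like James, we characterize $G$ by differential equations.

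\begin{proposition}
$G$ is the only invariant formal power series with constant term $1$ which satisfies $\Delta G=G\cdot1_p$.
\end{proposition}

\begin{proof}
$G$ is invariant because the Haar measure is, and the equation says that the rows of $u$ are orthonormal.

Suppose that two solutions differ, and let $H$ be the lowest nonzero homogeneous component of their difference. Then $H$ is invariant, has positive degree, and $\Delta H=0$. By the first fundamental theorem of invariant theory \cite{wey}, $H$ is a polynomial without constant term in the entries of $T$. Conjugate the coefficients of $H$, and replace each variable by the corresponding derivative. The resulting operator $\bar H(\partial)$ is a polynomial without constant term in the $\Delta_{il}$, so $\bar H(\partial)H=0$. But this number is a sum, with positive weights, of the squared moduli of the coefficients of $H$, a contradiction.
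\end{proof}

Given quantities $s_1,s_2,\ldots$ not depending on $X,Y$, we define, for $j\geq1$ and $k\geq0$:
$$B_{jk}=\sum_{\mu=j}^ks_\mu s_{j+k-\mu}\quad(k\geq j),\qquad B_{jk}=-\sum_{\mu=k+1}^{j-1}s_\mu s_{j+k-\mu}\quad(k<j)$$

Let also $D(y)=\det(1+yT)$ and $A(y)=yD(y)(1+yT)^{-1}=\sum_{j=1}^pA_jy^j$. Note that $A_1=1_p$.

\begin{lemma}
With $f=\alpha^{-1}\sum_{k=1}^ps_ke_k$ we have:
$$\Delta\exp f=\sum_{j=1}^pA_j\Big((n-j+1)s_j+B_{j0}+\sum_{k=1}^pB_{jk}e_k\Big)\exp f$$
\end{lemma}

\begin{proof}
From $dD=\tr(A\,dT)$ we get, for both groups:
$$\frac{\partial D}{\partial Y_{ir}}=\alpha(AX)_{ir},\qquad\frac{\partial D}{\partial X_{lr}}=\alpha(Y^tA)_{rl}$$

Therefore $\Delta\exp f=(\Delta f+\sum_{\mu\nu}s_\mu s_\nu A_\mu TA_\nu)\exp f$, and we compute the two terms.

Let $R=(1+yT)^{-1}$. We have $dA=y(dD)R-yR(dT)A$ and, in terms of matrix units, $\partial T/\partial X_{lr}=E_{lr}Y^t+(\alpha-1)XE_{rl}$. Differentiating $(AX)_{ir}$ with respect to $X_{lr}$ and summing over $r$ gives:
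\begin{align*}
\alpha^{-1}\Delta D&=nA+\alpha yRTA-\tr(yRT)A-(\alpha-1)yRTA\\
&=(n+1)A-y\frac{dA}{dy}
\end{align*}

Thus $\Delta e_j=\alpha(n-j+1)A_j$, and $\Delta f=\sum_j(n-j+1)s_jA_j$.

For the second term, the resolvent identity gives:
$$A(y)TA(w)=\frac{yD(y)A(w)-wD(w)A(y)}{y-w}=\sum_{j=1}^p\sum_{k=0}^pA_je_k\frac{y^{k+1}w^j-y^jw^{k+1}}{y-w}$$

The linear map $y^\mu w^\nu\to s_\mu s_\nu$ sends the left side to $\sum s_\mu s_\nu A_\mu TA_\nu$, and the last fraction to $B_{jk}$. This proves the lemma.
\end{proof}

\section{Plane trees}

We now make a particular choice of the quantities $s_k$. Trees are always rooted and plane, so there are $C_{k-1}$ trees $\tau$ having $|\tau|=k$ vertices.

\begin{definition}
For a tree $\tau$ with generation sizes $h_1=1,h_2,h_3,\ldots$ we let $x^\tau=\prod_ix_i^{h_i+h_{i+1}}$. We define polynomials in $x_1,x_2,\ldots$ by:
$$s_k=\sum_{|\tau|=k}x^\tau,\qquad v_{ik}=\sum_{|\tau|=k}(h_i-h_{i+1})x^\tau$$
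\end{definition}

For instance $s_1=x_1$, $s_2=x_1^2x_2$ and $s_3=x_1^2x_2^2(x_1+x_3)$. Both $s_k$ and $v_{ik}$ involve only $x_1,\ldots,x_k$. Also, $v_{ik}$ is divisible by $x_i$, and is zero for $i>k$.

The next result produces all the coefficients appearing in Lemma 1.3. We write $\theta_i=x_i\,\partial/\partial x_i$.

\begin{proposition}
For $j,k\geq1$ we have the ``tree identities'':
\begin{enumerate}
\item $\sum_i(n-i+1)v_{ij}=(n-j+1)s_j$.

\item $\sum_i(\theta_i-1)v_{ij}=0$.

\item $\sum_iv_{ij}/x_i=\delta_{j1}-B_{j0}$.

\item $\sum_iv_{ij}\,\theta_is_k=B_{jk}$.
\end{enumerate}
\end{proposition}

\begin{proof}
The first two identities hold tree by tree, because for $|\tau|=j$ we have:
$$\sum_i(h_i-h_{i+1})=1,\qquad\sum_ii(h_i-h_{i+1})=j,\qquad\sum_i(h_i^2-h_{i+1}^2)=1$$

For the other two, let $\xi=\sum s_ky^k$, $\eta=\sum s_kw^k$ and $V_i=\sum_jv_{ij}y^j$. The definition of $B_{jk}$ can be written as follows, with $\mu,\nu\geq1$:
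$$B_{jk}=\sum_{\mu+\nu=j+k}(1_{j\leq\nu}-1_{j>\mu})s_\mu s_\nu$$

So the pair $(\mu,\nu)$ contributes $s_\mu s_\nu(w^\mu-y^\mu)\sum_{j=1}^\nu y^jw^{\nu-j}$ to $\sum B_{jk}y^jw^k$, and we obtain:
$$\sum_{j\geq1,\,k\geq0}B_{jk}y^jw^k=-\frac{y(\xi-\eta)^2}{y-w}$$

The terms with $k=0$ add up to $-\xi^2$. Hence, with $P=\sum_iV_i/x_i$ and $Q=\sum_iV_i\,\theta_i\eta$, the identities (3) and (4) say that $P=P_0$ and $Q=Q_0$, where:
$$P_0=y+\xi^2,\qquad Q_0=\xi^2-\frac{y(\xi-\eta)^2}{y-w}$$

Denote by a tilde the shift $x_i\to x_{i+1}$. If the root of $\tau$ carries the subtrees $\tau_1,\ldots,\tau_r$, then $x^\tau$ is $x_1^{1+r}$ times the shift of $x^{\tau_1}\ldots x^{\tau_r}$. This gives $\xi=x_1y/(1-x_1\tilde\xi)$, or, with $g=1/x_1$:
$$\tilde\xi=g-y/\xi,\qquad\tilde\eta=g-w/\eta$$

Differentiating, we get:
$$\theta_1\eta=\frac{g\eta^2}{w},\qquad\theta_{i+1}\eta=\frac{\eta^2}{w}\,\widetilde{\theta_i\eta}$$

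Next, $h_1-h_2=2-(h_1+h_2)$, while $h_{i+1}-h_{i+2}$ is the sum of the numbers $h_i-h_{i+1}$ of the subtrees. Thus:
$$V_1=2\xi-\frac{g\xi^2}{y},\qquad V_{i+1}=y\sum_{r\geq1}rx_1^{1+r}\tilde\xi^{r-1}\tilde V_i=\frac{\xi^2}{y}\tilde V_i$$

With $K=2gy/\xi-g^2=(y/\xi)^2-\tilde\xi^2$, these formulae give:
$$P=\frac{\xi^2}{y}(K+\tilde P),\qquad Q=\frac{\xi^2\eta^2}{yw}(K+\tilde Q)$$

The series $P_0,Q_0$ satisfy the same equations. For $P_0$ this is because $K+\tilde P_0=(y/\xi)^2+y$, and for $Q_0$ we have:
\begin{align*}
\frac{\xi^2\eta^2}{yw}(K+\tilde Q_0)
&=\frac{\xi^2\eta^2}{yw}\left(\frac{y^2}{\xi^2}-\frac{y(y/\xi-w/\eta)^2}{y-w}\right)\\
&=\frac{y\eta^2}{w}-\frac{(y\eta-w\xi)^2}{w(y-w)}=\frac{2y\xi\eta-y\eta^2-w\xi^2}{y-w}=Q_0
\end{align*}

So each of the power series $P-P_0$ and $Q-Q_0$ equals its own shift multiplied by a series divisible by $y$. The shift preserves the order in $y$, so both differences are zero.
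\end{proof}

The series $\xi$ is a Stieltjes continued fraction, and its expansion over trees is classical \cite{fla}. The expression $(\xi-\eta)^2/(y-w)$ is the one familiar from the Atiyah-Hitchin bracket for the Toda and Volterra lattices \cite{fge}, and this suggested the use of continued fraction coordinates.

\section{The forest formula}

It remains to integrate out the variables $x_i$, in a formal sense.

\begin{definition}
$L$ is the linear form on the polynomials in $x_1,\ldots,x_p$ given by:
$$L(x_1^{m_1}\ldots x_p^{m_p})=\prod_{i=1}^p\frac{1}{[n-i+1]_{m_i}}$$
\end{definition}

The denominators are positive, since $p\leq n$. If all the parts of $\lambda$ are at most $p$, then $F(\lambda)=L(s_{\lambda_1}\ldots s_{\lambda_l})$. We apply $L$ to series in $X,Y$ coefficient by coefficient.

\begin{theorem}
For both $O_n$ and $U_n$, and any $p\leq n$, we have:
$$G=L\exp\Big(\frac1\alpha\sum_{k=1}^ps_ke_k\Big)=\sum_{m_1,\ldots,m_p\geq0}F(1^{m_1}\ldots p^{m_p})\prod_{k=1}^p\frac{e_k^{m_k}}{\alpha^{m_k}m_k!}$$
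\end{theorem}

\begin{proof}
Since $[z]_m=(z+\alpha(m-1))[z]_{m-1}$, any polynomial $H$ divisible by $x_i$ satisfies the following integration by parts rule:
$$L\big((n-i+1)H+\alpha(\theta_i-1)H\big)=L(H/x_i)$$

Let $f$ be as in Lemma 1.3, and fix $j\leq p$. We apply the rule to $H=v_{ij}\exp f$ and sum over $i\leq j$. Since $\alpha\theta_if=\sum_ke_k\theta_is_k$, the four tree identities turn the result into:
$$L\Big(\Big((n-j+1)s_j+\sum_{k=1}^pB_{jk}e_k\Big)\exp f\Big)=L\big((\delta_{j1}-B_{j0})\exp f\big)$$

By Lemma 1.3 it follows that $\Delta L(\exp f)=A_1L(\exp f)$, and $A_1=1_p$. The series $L(\exp f)$ is invariant and has constant term $1$, so it equals $G$ by Proposition 1.2.
\end{proof}

Theorem A follows, by setting the last $n-q$ columns of $X$ equal to zero.

To extract the individual integrals, call {\em block} a nonzero matrix $\bb\in M_{p\times q}(\mathbb N)$ whose row and column sums all belong to $\{0,2\}$. Joining row $i$ to column $j$ by $b_{ij}$ edges produces a disjoint union of cycles. If there are $2k$ edges and $l$ cycles, and $t$ entries of $\bb$ are equal to $2$, we say that $\bb$ has size $k$, and we set:
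$$c(\bb)=(-1)^{k-l}2^{l-t-1}$$

\begin{theorem}
For any $\ba\in M_{p\times q}(\mathbb N)$ and any $n\geq p,q$ we have the ``forest formula''
$$I(\ba)=\ba!\sum_r\ \prod_\bb\frac{c(\bb)^{r_\bb}}{r_\bb!}\sum_{\text{\rm forests of type }\lambda(r)}\ \prod_{j\geq1}\frac{1}{[n-j+1]_{h_j+h_{j+1}}}$$
where $r$ runs over the decompositions $\ba=\sum r_\bb\bb$ into blocks, with $r_\bb\in\mathbb N$, and $\lambda(r)$ is the list of the sizes of these blocks, with multiplicities.
\end{theorem}

\begin{proof}
By the Cauchy-Binet formula, $e_k(XX^t)$ is the sum of the squares of the $k\times k$ minors of $X$. A term of such a square corresponds to an ordered pair of permutation matrices, whose sum is a block $\bb$ of size $k$. Each cycle of $\bb$ which is not a double edge can be shared between the two permutations in two ways, and the product of the signatures is $(-1)^{k-l}$. Thus $e_k/2=\sum c(\bb)X^\bb$, over the blocks of size $k$. We substitute this in Theorem 3.2, and take the coefficient of $X^\ba$.
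\end{proof}

When $p\leq3$ the sum over forests is a single product, as in James' work. Indeed, with $k=m_1+2m_2+3m_3$, the Chu-Vandermonde identity gives, for $O_n$:
\begin{align*}
F(1^{m_1}2^{m_2}3^{m_3})&=\frac{1}{[n-1]_{m_2+2m_3}}\sum_i\binom{m_3}{i}\frac{1}{[n]_{k-i}[n-2]_i}\\
&=\frac{[2n+2k-4]_{m_3}}{[n]_k[n-1]_{m_2+2m_3}[n-2]_{m_3}}
\end{align*}

The next statement deals with coordinates in generic position, studied for $p=2$ in \cite{bcs} and for $p=3$ in \cite{bsc}.

\begin{corollary}
For any $p\leq n$ we have
$$\int_{O_n}u_{11}^{2a_1}\ldots u_{pp}^{2a_p}\,du=\prod_{i=1}^p(2a_i)!\sum_r\frac{F(\lambda(r))}{\prod_J2^{r_J}r_J!}$$
where $J$ runs over the nonempty subsets of $\{1,\ldots,p\}$, the numbers $r_J\in\mathbb N$ satisfy $\sum_{J\ni i}r_J=a_i$, and each $J$ contributes $r_J$ parts equal to $|J|$ to $\lambda(r)$.
\end{corollary}

\begin{proof}
The diagonal blocks correspond to the sets $J$, and have $c(\bb)=1/2$.
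\end{proof}

\section{The Weingarten function}

Let $\mu_1\geq\ldots\geq\mu_l$ be a partition of $k\leq n$, and let $d=k-l$. For $O_n$, the Weingarten function is $W(\mu)=I(\ba)$, where $\ba\in M_k(\mathbb N)$ is a block with cycles of lengths $2\mu_i$. For $U_n$ it is $W(\mu)=\int\prod u_{ii}\bar u_{i\sigma(i)}\,du$, where $\sigma\in S_k$ has cycle type $\mu$. See \cite{bcs}, \cite{cm2}.

\begin{theorem}
With $\pi$ and $\mu_\pi$ as in Theorem B, we have:
$$W(\mu)=(-1)^d\sum_\pi\alpha^{l-|\pi|}F(\mu_\pi)$$
In particular $(-1)^dW(\mu)>0$ for all $n\geq k$.
\end{theorem}

\begin{proof}
For $O_n$, a block occurring in a decomposition of $\ba$ contains all or nothing of each row and column of $\ba$, so it is a union of cycles of $\ba$. The decompositions thus correspond to the partitions $\pi$, and $\ba!\prod c(\bb)=(-1)^d2^{l-|\pi|}$.

For $U_n$ we need the coefficient of $\prod X_{ii}Y_{i\sigma(i)}$ in $G$. We have $e_j=\sum\det X_{IJ}\det Y_{IJ}$, over $|I|=|J|=j$. The terms dividing our monomial come from the sets $I=J$ stable under $\sigma$, and have coefficient ${\rm sgn}(\sigma|_I)$. We conclude by Theorem 3.2.
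\end{proof}

For example, the five trees with $4$ vertices give, for $O_n$:
\begin{align*}
-W(4)&=\frac{1}{[n]_4[n-1]_3}+\frac{2}{[n]_3[n-1]_3[n-2]_1}\\
&\quad+\frac{1}{[n]_2[n-1]_3[n-2]_2}+\frac{1}{[n]_2[n-1]_2[n-2]_2[n-3]_1}
\end{align*}

Since nothing cancels, $W$ can be estimated term by term. We use the following coupling, which goes back to Luczak and Winkler \cite{lwi}.

\begin{lemma}
Uniform random trees with $r$ and $r+1$ edges can be coupled so that the second is obtained from the first by adding a leaf.
\end{lemma}

\begin{proof}
The case $r=0$ is clear. For $r\geq1$, deleting the first edge at the root splits a tree into two trees, with $i$ and $r-1-i$ edges. The law of $i$ is $p_r(i)=C_iC_{r-1-i}/C_r$, and given $i$ the two trees are independent and uniform.

As $C_{j+1}/C_j$ is increasing, both $p_{r+1}(i)$ and $p_{r+1}(i+1)$ are at most $p_r(i)$, for $0\leq i<r$. So in the quantile coupling of $i\sim p_r$ and $i'\sim p_{r+1}$ we have $i\leq i'\leq i+1$. We keep the tree whose size is unchanged, and grow the other one by induction.
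\end{proof}

\begin{theorem}
Let $\rho(\mu)=n^{k+d}|W(\mu)|/\prod C_{\mu_i-1}$ and $m=n-k+1$. For both $O_n$ and $U_n$, and any $n\geq k$, we have:
$$-\frac{16d^2}{n}\leq\log\rho(\mu)\leq\frac{40d^2}{m}+\frac{4k^2}{m^2}$$
\end{theorem}

\begin{proof}
We first prove a cruder estimate:
$$-4k^2/n\leq\log\rho(\mu)\leq10k^2/m\eqno(*)$$

The weight of a forest with $k$ vertices and $r$ trees is the inverse of a product of $2k-r$ numbers, all lying in $[m,n+2k]$. Keeping only the finest $\pi$ in Theorem 4.1, and using $k+d=2k-l$, we get $\rho(\mu)\geq(1+2k/n)^{-2k}$. This gives the lower bound in $(*)$.

For the upper bound, we have:
$$\rho(\mu)\leq\Big(\frac nm\Big)^{2k}\sum_\pi\Big(\frac2m\Big)^{l-|\pi|}\prod_{J\in\pi}\frac{C_{\mu(J)-1}}{\prod_{i\in J}C_{\mu_i-1}},\qquad\mu(J)=\sum_{i\in J}\mu_i$$

Since $C_{r+1}\leq4C_r$ and $C_{r-1}\geq4^{r-1}/r^2$, the factor indexed by $J$ is at most the product of the numbers $4\mu_i^2$, over $i\in J-\{\min J\}$. A partition is determined by saying, for each $i$, either that $i$ is minimal in its class, or which of the $i-1$ smaller indices is. Using $(i-1)\mu_i\leq k$, we obtain the upper bound in $(*)$:
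$$\rho(\mu)\leq\Big(\frac nm\Big)^{2k}\prod_{i=1}^l\Big(1+\frac{8(i-1)\mu_i^2}{m}\Big)\leq\exp\Big(\frac{2k^2}{m}+\frac{8k^2}{m}\Big)$$

Next we show that the parts equal to $1$ have little effect. Let $\nu$ be a partition of $t<k$, and let $\nu^{(i)}$ be obtained by increasing $\nu_i$ by $1$. Multiply the monomial defining $W(\nu)$ by $\sum_r|u_{t+1,r}|^2=1$. By the Weingarten formula, the $r$-th term integrates to $W(\nu,1)$ if $r>t$, and to $W(\nu,1)+\alpha W(\nu^{(i)})$ if column $r$ lies on the $i$-th cycle. With the signs from Theorem 4.1, this standard relation \cite{cm2} reads:
$$n|W(\nu,1)|=|W(\nu)|+\alpha\sum_i\nu_i|W(\nu^{(i)})|$$

Adding a leaf to a forest with $t$ vertices divides its weight by two numbers, each at least $m$. By Lemma 4.2 and $C_{r+1}\leq4C_r$, applied to each term of Theorem 4.1, we get $|W(\nu^{(i)})|\leq4|W(\nu)|/m^2$. Hence:
$$1\leq\frac{\rho(\nu,1)}{\rho(\nu)}\leq1+\frac{8t}{m^2}$$

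Now remove from $\mu$ its parts equal to $1$. What remains has size at most $2d$, and by $(*)$ its value of $\log\rho$ lies between $-16d^2/n$ and $40d^2/m$. Restoring the removed parts one at a time increases $\log\rho$ by an amount between $0$ and $\sum_{t<k}8t/m^2\leq4k^2/m^2$.
\end{proof}

This completes the proof of Theorem B.

\section{The 2 x 2 formula}

From now on we work over $O_n$. The following identity explains the shape of the formulae conjectured in \cite{bcs}.

\begin{theorem}
Let $K_a$ be the operator with kernel $\langle v,w\rangle^a$ on $S^{n-2}$, with its uniform probability measure. If $a,b,c,d$ have the same parity and sum $2k$, we have the ``trace formula'':
$$I\begin{pmatrix}a&c\\ b&d\end{pmatrix}=(-1)^a\frac{[n-1]_{(a+d)/2}[n-1]_{(b+c)/2}}{[n]_k}\,\tr(K_aK_dK_cK_b)$$
\end{theorem}

\begin{proof}
Let $X$ be a $2\times2$ matrix, so that $e_1=\sum X_{ij}^2$ and $e_2=(\det X)^2$. By Theorem A, the component of degree $2k$ of $[n]_kG$ is that of:
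$$H=\exp(e_1/2)\sum_{m\geq0}\frac{(\det X)^{2m}}{2^mm![n-1]_m}$$

Take $w_1,w_2$ uniform on $S^{n-2}$ and $g_1,g_2$ standard Gaussian in $\mathbb R^{n-1}$, all independent. The symmetric variable $z=\langle w_1,w_2\rangle$ has moments $\E z^{2m}=(2m)!/(2^mm![n-1]_m)$, so:
\begin{align*}
H&=\E\exp(e_1/2+z\det X)\\
&=\E\exp\big(\langle g_1,X_{11}w_1+X_{22}w_2\rangle+\langle g_2,X_{21}w_1-X_{12}w_2\rangle\big)
\end{align*}

Comparing coefficients, we obtain:
$$[n]_k\,I\begin{pmatrix}a&c\\ b&d\end{pmatrix}=(-1)^c\,\E\big(\langle w_1,g_1\rangle^a\langle g_1,w_2\rangle^d\langle w_2,g_2\rangle^c\langle g_2,w_1\rangle^b\big)$$

The direction of $g_i$ is uniform and independent of its norm, and $\E|g_i|^{2m}=[n-1]_m$. Separating the norms leaves the trace in the statement.
\end{proof}

\begin{corollary}
Theorem C holds, and so do Conjectures 7.4 and 7.5 of \cite{bcs}.
\end{corollary}

\begin{proof}
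By the Funk-Hecke formula \cite{mul}, $K_a$ acts on the spherical harmonics of degree $r$ as the scalar $\kappa_r(a)$. This gives Theorem C.

In \cite{bcs} one has $m!!=(m-1)(m-3)\ldots$, so that $[N]_m=(N+2m-1)!!/(N-1)!!$. The conjectures concern the quotient $f$ of our integral by $(a+d+n-2)!!(b+c+n-2)!!$. Theorem C reads
$$f=\frac{(-1)^a(n-1)!!}{((n-2)!!)^2(2k+n-1)!!}\sum_r\frac{n+2r-3}{n-3}\binom{n+r-4}{r}\kappa_r(a)\kappa_r(b)\kappa_r(c)\kappa_r(d)$$
where the expression used for $N_r$ is understood as a polynomial in $n$. For $a$ even, respectively odd, we have:
$$\kappa_{2r}(a)=\frac{(n-2)!!\,a!!}{(a+n-2)!!}\prod_{i=0}^{r-1}\frac{a-2i}{a+n-1+2i}$$
$$\kappa_{2r+1}(a)=\frac{(n-2)!!(a+1)!!}{(a+n-1)!!}\prod_{i=0}^{r-1}\frac{a-1-2i}{a+n+2i}$$

Substituting, and using $(n-1)!!(n-2)!!=(n-2)!$ and $n!!=(n-1)(n-2)!!$, we obtain the two conjectured sums, term by term.
\end{proof}

\section{The transmutation principle}

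Three invariance properties of a normalized two-row integral $\Phi$ were found in \cite{bcs}. Compression was extended to $p$ rows in \cite{bsc}. Flipping inside an arbitrary column cannot be extended: the matrix with two columns $(1,1,0)^t$ has nonzero integral, and ceases to be admissible when one of them is changed into $(1,0,1)^t$. We show here that transmutation does extend.

\begin{definition}
For $2\leq p\leq n$, let $Z$ be the random $p\times n$ matrix $Z_{ij}=R_iu_{ij}$, where the $R_i$ are $\chi$-variables with $n-p+1$ degrees of freedom, independent of each other and of $u\in O_n$. We denote the expectation by $\E_n$.
\end{definition}

If $\ba$ has row sums $2k_i$, then $\E_n(Z^\ba)=I(\ba)\prod_i[n-p+1]_{k_i}$. For two rows and even entries this is $\Phi(\ba)\prod a_{ij}!!$.

\begin{theorem}
Let $P$ be a polynomial in the first $q\geq1$ columns of $Z$, with $n\geq q+p-1$. Let $M$ be a minor of $Z$ of order $p-1$, taken on any $p-1$ rows, and on columns other than the first $q$. Then:
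$$\E_n(PM^2)=(n-p+1)^{p-1}\binom{n}{p-1}^{-1}\E_{n+2}(P)$$
\end{theorem}

\begin{proof}
By Theorem 3.3 both sides are given by rational functions of $n$ on the whole stated range, so we may assume $n$ large. As in \cite{gor}, we impose the orthogonality by a Fourier integral.

A standard Gaussian $p\times n$ matrix can be written as $g=S^{1/2}v$. Here $v$ is distributed as the first $p$ rows of $u$, and $S=gg^t$ is independent of $v$, with density proportional to $(\det S)^{(n-p-1)/2}\exp(-\tr S/2)$ on the positive matrices. Multiply this density by $\E(P(g)|S)$, and integrate over the diagonal entries of $S$. We obtain an integrable function $\varphi$ of the off-diagonal entries, which is continuous by dominated convergence. On the diagonal matrices the density is proportional to that of $(R_1^2,\ldots,R_p^2)$, so $\varphi(0)$ is a fixed positive multiple of $\E_n(P)$.

The Fourier transform of $\varphi$, at a real symmetric matrix $H$ with zero diagonal, is
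$$\E\big(P(g)\exp(i\tr(HS)/2)\big)=\det(1-iH)^{-n/2}\,\E_H(P)$$
where $\E_H$ is computed by the Wick rule, for independent columns of covariance $\Sigma=(1-iH)^{-1}$. Since $\|\Sigma\|\leq1$ and $|\det(1-iH)|^2\geq1+\tr H^2$, this is integrable for $n$ large. Thus, with $c_n\neq0$ not depending on $P$:
$$\E_n(P)=c_n\int\det(1-iH)^{-n/2}\,\E_H(P)\,dH\eqno(**)$$

This holds for any polynomial, in particular for $PM^2$. Now $\E_H(PM^2)=\E_H(P)\E_H(M^2)$, and $\E_H(M^2)$ is $(p-1)!$ times a principal minor of order $p-1$ of $\Sigma$. The diagonal entries of $\Sigma^{-1}$ are $1$, so by Cramer's rule this minor equals $\det(1-iH)^{-1}$.

Hence $\E_n(PM^2)=\gamma\,\E_{n+2}(P)$, with $\gamma$ independent of $P$. Taking $P=1$ gives $\gamma=\E_n(M^2)$. This has the stated value, because the squares of the maximal minors of $p-1$ orthonormal rows add up to $1$.
\end{proof}

At $p=2$ this is the transmutation formula of \cite{bcs}. In that case $(**)$ also explains the flipping formula: the covariance $\Sigma$ of each column is unchanged when its two coordinates are exchanged.

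\section{The vanishing problem}

For $n\leq2$ all admissible matrices have nonzero integral. This is trivial at $n=1$, and follows at $n=2$ from the product formula in \cite[Theorem 1.3]{bcs}. So Theorem D reduces to the following result.

\begin{theorem}
For $n\geq3$ odd, respectively $n\geq4$ even, the matrix
$$\begin{pmatrix}n-2&1&n-1\\ 1&1&2\end{pmatrix},\qquad\text{respectively}\qquad\begin{pmatrix}5n-19&2&3n-6&1\\ 1&1&2&0\\ 0&1&0&1\end{pmatrix}$$
is admissible, and its integral over $O_n$ is zero.
\end{theorem}

\begin{proof}
Admissibility is immediate. Let $v,g,h$ be the first three rows of $u$, and let $s=v_2^2$, $t=v_3^2$. Given $v$, the vector $g$ is uniform on the unit sphere of $v^\perp$. Its moments of degree $2r$ are those of a Gaussian vector with covariance $\delta_{ij}-v_iv_j$, divided by $[n-1]_r$. The Wick rule gives:
$$\E(g_1g_2g_3^2|v)=\frac{v_1v_2(3t-1)}{[n-1]_2},\qquad\E(g_1g_2^2g_3^2g_4|v)=\frac{v_1v_4(3s+3t-15st-1)}{[n-1]_3}$$

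We also use the one-row formula, in the following form. For the probability measure on $S^{n-1}$ proportional to $\prod v_i^{b_i}\,dv$, with the $b_i$ even, and with $D=n+\sum b_i$, the means of $s,t,st$ are:
$$\frac{b_2+1}{D},\qquad\frac{b_3+1}{D},\qquad\frac{(b_2+1)(b_3+1)}{D(D+2)}$$

The first integral is a multiple of the mean of $3t-1$ for $b=(n-1,2,n-1)$. Here $D=3n$, so the mean of $t$ is $1/3$ and the integral vanishes.

For the second one, $\E(h_2h_4|v,g)=-(v_2v_4+g_2g_4)/(n-2)$, and so:
$$\E(g_1g_2g_3^2h_2h_4|v)=\frac{v_1v_4\big(1+ns-3t-3(n-2)st\big)}{(n-2)[n-1]_3}$$

We now have $b=(5n-18,2,3n-6,2)$, so $D=9n-20$ and $D+2=9(n-2)$. The mean of $1+ns-3t-3(n-2)st$, multiplied by $D$, is:
$$(9n-20)+3n-3(3n-5)-(3n-5)=0$$

Thus the second integral vanishes too.
\end{proof}

\section{Concluding remarks}

The numbers $F(\lambda)$ are always positive, so the only signs in the forest formula are those of the coefficients $c(\bb)$. Theorem 7.1 shows that these signs can cause complete cancellation, in every dimension $n\geq3$. We do not know how to describe all the zeros of $I(\ba)$.

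Theorem 4.3 covers the whole range $n\geq k$, but we do not claim that its error term is optimal. For $k=o(n^{2/3})$ and $d$ much larger than $\sqrt n$, the upper bounds in \cite{nis} are sharper. By Theorem 4.1, finding the exact order of $\log\rho(\mu)$ is now a question about the generation sizes of random forests.

\begin{thebibliography}{99}

\bibitem{ban}T. Banica, The orthogonal Weingarten formula in compact form, {\em Lett. Math. Phys.} {\bf 91} (2010), 105--118.

\bibitem{bcs}T. Banica, B. Collins and J.-M. Schlenker, On polynomial integrals over the orthogonal group, {\em J. Combin. Theory Ser. A} {\bf 118} (2011), 778--795.

\bibitem{bsc}T. Banica and J.-M. Schlenker, Combinatorial aspects of orthogonal group integrals, {\em Internat. J. Math.} {\bf 22} (2011), 1611--1646.

\bibitem{cm1}B. Collins and S. Matsumoto, On some properties of orthogonal Weingarten functions, {\em J. Math. Phys.} {\bf 50} (2009), 113516.

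\bibitem{cm2}B. Collins and S. Matsumoto, Weingarten calculus via orthogonality relations: new applications, {\em ALEA} {\bf 14} (2017), 631--656.

\bibitem{csn}B. Collins and P. \'Sniady, Integration with respect to the Haar measure on unitary, orthogonal and symplectic group, {\em Comm. Math. Phys.} {\bf 264} (2006), 773--795.

\bibitem{fge}L. Faybusovich and M. Gekhtman, Poisson brackets on rational functions and multi-Hamiltonian structure for integrable lattices, {\em Phys. Lett. A} {\bf 272} (2000), 236--244.

\bibitem{fla}P. Flajolet, Combinatorial aspects of continued fractions, {\em Discrete Math.} {\bf 32} (1980), 125--161.

\bibitem{gor}T. Gorin, Integrals of monomials over the orthogonal group, {\em J. Math. Phys.} {\bf 43} (2002), 3342--3351.

\bibitem{ibu}T. Ibukiyama, Generic differential operators on Siegel modular forms and special polynomials, {\em Selecta Math.} {\bf 26} (2020).

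\bibitem{ja1}A.T. James, The non-central Wishart distribution, {\em Proc. Roy. Soc. London Ser. A} {\bf 229} (1955), 364--366.

\bibitem{ja2}A.T. James, A generating function for averages over the orthogonal group, {\em Proc. Roy. Soc. London Ser. A} {\bf 229} (1955), 367--375.

\bibitem{lwi}M. Luczak and P. Winkler, Building uniformly random subtrees, {\em Random Structures Algorithms} {\bf 24} (2004), 420--443.

\bibitem{mul}C. M\"uller, Spherical harmonics, Lecture Notes in Math. {\bf 17}, Springer (1966).

\bibitem{nis}R. Nissim, Sharp estimates for large $N$ Weingarten functions, arXiv:2502.15892.

\bibitem{ull}N. Ullah, {\em Nucl. Phys.} {\bf 58} (1964), 65.

\bibitem{wey}H. Weyl, The classical groups, Princeton Univ. Press (1939).

\end{thebibliography}

\end{document}
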